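# Roots of elliptic units and class groups of abelian extensions of imaginary quadratic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapdelaine and Kučera annihilated part of the class group of certain cyclic $p$-extensions of an imaginary quadratic field by means of roots of elliptic units. We construct an explicit group of such roots for an arbitrary abelian extension, and prove both an annihilation theorem and a converse. In the cyclic case we replace their factor $1-\sigma^{p^r}$ by a divisor $1-\sigma^n$ and show that the exponent $n$ cannot be lowered in general. The improvement follows from an exact formula for a Fitting ideal.

## 1. Introduction

Let $K$ be an imaginary quadratic field, $L/K$ a nontrivial finite abelian extension with group $G$, and $p$ an odd prime. Put
$$\Lambda=\mathbb Z_p[G],\qquad Q=\mathbb Q_p[G],\qquad E=\mathcal O_L^\times\otimes\mathbb Z_p,\qquad A=\mathrm{Cl}(L)\otimes\mathbb Z_p .$$
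Modules are written additively, and $\operatorname{Fit}$ is the initial Fitting ideal. For a prime $v$ of $K$, let $I_v\subseteq D_v\subseteq G$ be the inertia and decomposition groups, and $\varphi_v\in D_v$ a Frobenius element. For a set $\Sigma$ of primes of $K$, let $A_\Sigma$ be the quotient of $A$ by the classes of the primes above $\Sigma$.

### 1.1. Known results

Thaine [Th] and Rubin [R1] obtained annihilators of class groups by applying homomorphisms $E\to\Lambda$ to circular or elliptic units. For cyclic $p$-extensions of $\mathbb Q$, Greither and Kučera [GK1] did better by extracting roots of these units. Chapdelaine and Kučera [CK] did the same over $K$, under the following hypotheses.

> **(CK)** $G=\langle\sigma\rangle$ is cyclic of order $p^k$, $p\nmid h_K$, and $p$ is unramified in $L/\mathbb Q$. Exactly $s\ge2$ primes ramify in $L/K$, and none of them is ramified over $\mathbb Q$.

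Let $\overline C\subseteq E$ be the $p$-completion of their extended group of elliptic units. Let $n$ be the largest index $[G:D_v]$ of a ramified prime, and let $p^{k-r}$ be the largest $|I_v|$ among the ramified primes of index $n$. Their main theorem is
$$\operatorname{Ann}(E/\overline C)\subseteq\operatorname{Ann}\big((1-\sigma^{p^r})A\big).\tag{1}$$
Note that $n\mid p^r$. As far as I know, (1) has not been improved. Stucky's function field analogue [S] has the same factor. Related results over $\mathbb Q$ are in [GK2, GK3].

Burns and Hayward [BHa] deduced the early results of Greither and Kučera from the equivariant Tamagawa number conjecture (eTNC). Burns, Kurihara and Sano [BKS] showed that, under the eTNC, the values of functionals on a Rubin–Stark element generate a Fitting ideal of a Selmer module and annihilate certain class groups. Those statements concern the element itself, not its roots.

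The $p$-part of the eTNC for $L/K$ is now known in the following cases:

- $p$ splits in $K$, or $[L:K]$ is a prime power (Bullach–Hofer [BH, Theorem B], extending work of Bley);
- $p>3$ (the preprint of Bullach–Burns [BB]).

We use these theorems, and so assume throughout:

> **(H)** $p\nmid|\mu_L|$; and if $p=3$, then $3$ splits in $K$ or $[L:K]$ is a prime power.

Hypothesis (CK) implies (H).

### 1.2. The group of roots

For $H\le G$ let $N_H=\sum_{h\in H}h$ and $e_H=N_H/|H|$. Let $J_H\subseteq\Lambda$ be the ideal generated by the $h-1$ with $h\in H$. Put $\bar e=1-e_G$ and
$$a_v=1-\varphi_v^{-1}e_{I_v},\qquad a_\Sigma=\prod_{v\in\Sigma}a_v .$$
For a character $\chi$ of $G$, we have $\chi(a_v)=0$ if and only if $\chi(D_v)=1$.

Fix a place $w_v$ of $L$ above each place $v$ of $K$. With normalised absolute values, put $\ell(x)=-\sum_g\log|gx|_{w_\infty}g^{-1}$. Define $\eta\in\mathbb R\otimes\mathcal O_L^\times$ by
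$$\ell(\eta)=\sum_{\chi\ne1}L'(0,\chi^{-1})e_\chi ,$$
where the $L$-functions are primitive. If $F=L^H$ is unramified outside a finite set $\Sigma\neq\emptyset$ of primes, put
$$\eta_{F,\Sigma}=N_Ha_\Sigma\,\eta .$$
By Kronecker's limit formula, this is $\bar e$ times the elliptic $\Sigma$-unit of $F$, normalised as the Stark unit divided by $|\mu_F|$ [T2, IV.3]. Thus $\eta$ is a $\mathbb Q[G]$-combination of elliptic units, and it is an $\bar eQ$-basis of $\mathbb Q_pE$.

Call a finite set $\Sigma$ of primes *admissible* if it contains the ramified primes and the $D_v$, $v\in\Sigma$, generate $G$. For such a set define
$$W_v=\{z\in Q:\ a_vz\in\Lambda,\ N_{I_v}z\in\Lambda\},\qquad W_\Sigma=\Big\{(z_v)\in\bigoplus_{v\in\Sigma}W_v:\ \sum a_vz_v=0\Big\}.$$
Choose $z^0\in(\bar eQ)^\Sigma$ with $\sum a_vz^0_v=\bar e$. For a submodule $M\subseteq W_\Sigma$, let $\mathfrak d(M)\subseteq\bar eQ$ be the $\Lambda$-span of the determinants
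$$\det(z^0,z^1,\dots,z^{|\Sigma|-1}),\qquad z^1,\dots,z^{|\Sigma|-1}\in M .$$

**Definition.** Put $\mathfrak w=\mathfrak d(W_\Sigma)$, $\ \mathfrak w^*=\{q\in\bar eQ:q\mathfrak w\subseteq\Lambda\}$, and $\mathcal R=\mathfrak w^*\eta$.

The lattice $\mathfrak w$ is independent of $z^0$ and $\Sigma$ (§2). It is computed from the inertia groups and Frobenius elements alone.

For a set $S$ of places of $K$, let $Y_{F,S}$ be the free $\mathbb Z_p$-module on the places of $F$ above $S$. Let $X_{F,S}$ be its submodule of elements with coefficient sum zero. We omit $F$ from the notation when $F=L$.

### 1.3. New results

**Theorem 1.** Let $L/K$ be any abelian extension satisfying (H).

(a) $\mathcal R\subseteq E$. The product of $[E:\mathcal R]$ with the generalised index $(\mathfrak w^*:J_G)$ is the $p$-part of $h_L/h_K$.

(b) $\mathcal R$ contains $q\,\eta_{F,\Sigma}$ for every $q\in\mathbb Q_p[\mathrm{Gal}(F/K)]$ with $q\bar e\operatorname{Fit}(X_{F,\Sigma})\subseteq\mathbb Z_p[\mathrm{Gal}(F/K)]$. In particular it contains the elliptic units $\eta_{F,\Sigma}$ for $|\Sigma|\ge2$ and $(g-1)\eta_{F,\Sigma}$ for $|\Sigma|=1$.

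(c) $\psi(\mathcal R)\subseteq\operatorname{Ann}(A)$ for all $\psi\in\operatorname{Hom}_\Lambda(E,\Lambda)$. Hence $\mathfrak w\mathfrak w^*\operatorname{Ann}(E/\mathcal R)\subseteq\operatorname{Ann}(A)$.

(d) Conversely, $\operatorname{Fit}(A)\subseteq\operatorname{Ann}(E/\mathcal R)$. In particular $\mathcal R=E$ whenever $p\nmid h_L$.

Here is a noncyclic example. Let $G=(\mathbb Z/p)^2$, let $\Sigma$ be the set of ramified primes, and suppose $D_v=G$ for all $v\in\Sigma$. Then $\operatorname{Fit}(X_\Sigma)=J_G^{|\Sigma|-1}$. Since $(g-1)^p\in p(g-1)\Lambda$, this ideal lies in $p^j\Lambda$ once $|\Sigma|\ge(j+1)(p-1)+2$. The classical annihilators $\psi(\eta_\Sigma)$ then still annihilate $A$ after division by $p^j$.

**Theorem 2.** Suppose the Sylow $p$-subgroup of $G$ is cyclic. Let $\Sigma\ne\emptyset$ be a finite set of primes containing the ramified ones. Put $e=\prod_{v\in\Sigma}(1-e_{D_v})$, $E^e=E\cap e\mathbb Q_pE$ and $\mathcal R^e=\mathcal R\cap E^e$. Then
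$$\operatorname{Ann}(E^e/\mathcal R^e)=\operatorname{Fit}(A_\Sigma)+\operatorname{Ann}_\Lambda(e),$$
and the product of this ideal with $\Lambda\cap eQ$ annihilates $A$.

**Theorem 3.** Let $G=\langle\sigma\rangle$ have order $p^k$. Let $\Sigma=\{v_1,\dots,v_s\}\neq\emptyset$ be the set of ramified primes, ordered so that the indices $n_j=[G:D_{v_j}]$ are nondecreasing. Put $n=n_s$, $\delta_j=1-\sigma^{n_j}$, $N=N_{\langle\sigma^n\rangle}$ and
$$\alpha=(1-\sigma)(\delta_1\cdots\delta_{s-1})^{-1}\eta_\Sigma ,$$
where the inverse is taken in $(1-e_{\langle\sigma^n\rangle})Q$.

(a) With no assumption on $h_K$ or on tameness,
$$\operatorname{Ann}(E/\mathcal R)\subseteq\operatorname{Ann}(E^{N=0}/\Lambda\alpha)=\operatorname{Fit}(A_\Sigma)+N\Lambda\subseteq\operatorname{Ann}\big((1-\sigma^n)A\big).$$

(b) Under (CK) we have $\overline C=12\,\mathcal R$, so $\overline C=\mathcal R$ if $p>3$. In particular, **(1) holds with $n$ in place of $p^r$.**

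(c) If $p\nmid h_K$ and $s=2$, then $\operatorname{Ann}(E/\mathcal R)=\operatorname{Ann}\big((1-\sigma)A\big)$.

**Theorem 4.** Let $p\nmid 2h_K$ be unramified in $K$, and let $1\le b<k$. There are infinitely many $L$ of degree $p^k$ over $K$ satisfying (CK) with
$$s=3,\qquad n=p^b,\qquad r=k-1,\qquad E=\mathcal R,\qquad A\cong\mathbb F_p\oplus\mathbb F_p[G/\langle\sigma^n\rangle].$$

For these fields and $p>3$, (1) gives only the multiples of $1-\sigma^{p^{k-1}}$ as annihilators of $A$. Theorem 3 gives $1-\sigma^{p^b}$, and no $1-\sigma^j$ with $0<j<p^b$ annihilates $A$.

Theorems 3 and 4 use only the published case [BH] of the eTNC. Theorems 1, 2, 3(a) and 3(c) also hold, with the same proofs, for $K=\mathbb Q$, $L$ real and $p$ odd. There the eTNC is due to Burns and Greither [BG].

The modules $W_v$ and the exact sequence of Proposition 6 go back to Ritter and Weiss [RW]. They were applied to minus class groups in [G, AK]. The use of split primes and exterior powers follows [R2, BKS]. The central new step is Proposition 7, which identifies $\mathcal R$ with Rubin's lattice.

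## 2. Algebraic preliminaries

A *lattice* is a finitely generated $\Lambda$-module without $\mathbb Z_p$-torsion. Its dual $M^*=\operatorname{Hom}_\Lambda(M,\Lambda)$ is naturally $\operatorname{Hom}_{\mathbb Z_p}(M,\mathbb Z_p)$. We therefore use the following facts freely.

- $M^{**}=M$.
- Functionals on a saturated sublattice of $M$ extend to $M$.
- If $M'\subseteq M$ has finite index, then $\operatorname{Ann}(M/M')=\operatorname{Ann}(M'^*/M^*)$.

**The local modules.** Unwinding the definition, $W_v$ consists of the elements
$$z=(1-e_{I_v})x+e_{I_v}y,\qquad x\in\Lambda,\quad y\in\mathbb Z_p[G/I_v],\quad x\bmod J_{I_v}=(1-\varphi_v^{-1})y,\tag{2}$$
and then $a_vz=x$. So $W_v$ is generated by $J_{I_v}$ and $(1-e_{I_v})(1-\varphi_v^{-1})+e_{I_v}$. In particular, its image in $\mathbb Q_p[G/H]$ is the corresponding module for $L^H$, and $W_v=\Lambda$ if $v$ is unramified.

Put $f_v=[D_v:I_v]$ and $Y_v=Y_{\{v\}}$. By (2) there is an exact sequence
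$$0\to Y_v\xrightarrow{\,w_v\mapsto f_ve_{D_v}\,}W_v\xrightarrow{\,a_v\,}\Lambda\xrightarrow{\,1\mapsto w_v\,}Y_v\to0.\tag{3}$$
We use it to regard $Y_\Sigma$ as a submodule of $W_\Sigma$.

**Independence of choices.** For admissible $\Sigma$, the map $(\bar eQ)^\Sigma\to\bar eQ$, $z\mapsto\sum a_vz_v$, is onto. Its kernel is free of rank $|\Sigma|-1$ and is spanned by $\bar eW_\Sigma$. Hence $\mathfrak d(M)$ does not depend on $z^0$, and $\mathfrak w$ is a full lattice in $\bar eQ$.

If $u\notin\Sigma$, then $a_u\in J_G=\sum_{v\in\Sigma}a_vW_v$. So $W_{\Sigma\cup\{u\}}=W_\Sigma\oplus\Lambda\cdot(z,1)$ for some $z$. Expanding determinants along the last coordinate shows that $\mathfrak w$ does not depend on $\Sigma$.

**Lemma 5.** Let $\emptyset\ne\Sigma\subseteq\Sigma'$ with $\Sigma'$ admissible, and let $F=L^H$ be unramified outside $\Sigma$.

(i) The image of $a_\Sigma\mathfrak w$ in $\mathbb Q_p[G/H]$ lies in $\bar e\operatorname{Fit}(X_{F,\Sigma})$.

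(ii) Suppose $F=L$. For each submodule $M\subseteq W_{\Sigma'}$ there is an exact sequence
$$0\to W_{\Sigma'}/(M+Y_\Sigma)\to\nabla\to X_\Sigma\to0$$
with $a_\Sigma\mathfrak d(M)=\bar e\operatorname{Fit}(\nabla)$. In particular $a_\Sigma\mathfrak w=\bar e\operatorname{Fit}(X_\Sigma)$.

*Proof.* Project everything to $\mathbb Q_p[G/H]$, and fix $v_0\in\Sigma$. Define
$$\pi:\mathbb Z_p[G/H]^{\Sigma'\setminus\{v_0\}}\to X_{F,\Sigma}$$
by sending the $v$-th basis vector to $w_v-w_{v_0}$ if $v\in\Sigma$, and to $-a_vw_{v_0}$ otherwise. The image contains $J_{D_v}w_{v_0}$ for all $v\in\Sigma'$, so $\pi$ is onto. A vector $(x_v)$ lies in $\ker\pi$ exactly when $x_v\in J_{D_v}$ for $v\in\Sigma\setminus\{v_0\}$ and
$$\sum_{v\in\Sigma\setminus\{v_0\}}x_v+\sum_{v\notin\Sigma}a_vx_v\in J_{D_{v_0}} .$$

For $z\in W_{\Sigma'}$ define $x(z)$ by $x_v=a_vz_v$ for $v\in\Sigma\setminus\{v_0\}$ and $x_v=z_v$ for $v\notin\Sigma$. By (3), $x(z)\in\ker\pi$. If $F=L$, then (3) also shows that $x$ maps $W_{\Sigma'}$ onto $\ker\pi$ with kernel $Y_\Sigma$.

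In the matrix with columns $z^0,z^1,\dots$, multiply each row $v\in\Sigma$ by $a_v$. Adding multiples of the other rows then turns row $v_0$ into $(\bar e,0,\dots,0)$. Therefore
$$a_\Sigma\det(z^0,z^1,z^2,\dots)=\pm\bar e\det\big(x(z^1),x(z^2),\dots\big).$$
This proves (i). It also proves (ii), with $\nabla=\Lambda^{\Sigma'\setminus\{v_0\}}/x(M)$. ∎

## 3. The arithmetic input

Call an admissible set $\Sigma$ *large* if the primes above it generate $\mathrm{Cl}(L)$. For such a set put $S=\Sigma\cup\{\infty\}$ and $U_S=\mathcal O_{L,S}^\times\otimes\mathbb Z_p$. The divisor map $\operatorname{div}:U_S\to Y_\Sigma$ has kernel $E$ and cokernel $A$. Tate's canonical class $\tau\in\operatorname{Ext}^2_\Lambda(X_S,U_S)$ has the following properties [T1; T2, II.5].

**(T1)** If $0\to U_S\to P\xrightarrow{\partial}P'\to X_S\to0$ represents $\tau$ and $P'$ is free, then $P$ is cohomologically trivial.

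**(T2)** The pushforward of $\tau$ to the $S$-idèles is the restriction to $X_S$ of the class on $Y_S$ whose components are the local fundamental classes.

Fix an isomorphism $\mathbb C\cong\mathbb C_p$, and let $\lambda:\mathbb C_pU_S\to\mathbb C_pX_S$, $x\mapsto-\sum_w\log|x|_w\,w$, be the regulator isomorphism. In terms of Tate sequences (see [Bu] and [BKS, §3]), the results of [BH, BB] say the following under (H).

**(eTNC)** Suppose $P$ and $P'$ in (T1) are free of finite rank, and choose bases. Split the sequence over $\mathbb C_p$. The isomorphism $\mathbb C_pP\to\mathbb C_pP'$ given by $\lambda$ on $\mathbb C_pU_S$ and by $\partial$ on its complement has determinant in
$$\Lambda^\times\cdot\sum_\chi L_S^*(0,\chi^{-1})e_\chi .$$
Here $L_S^*$ is the leading coefficient of the $S$-truncated $L$-function.

The identification of $2$-extensions with cohomology classes involves a sign convention. We carry it as an absolute constant $\epsilon=\pm1$, whose value we never need. Put
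$$\epsilon_\Sigma=\prod_{v\in\Sigma}(1-e_{D_v}+\epsilon\, e_{D_v}),\qquad\text{so that }\epsilon_\Sigma^2=1 .$$

**Proposition 6.** Let $\Sigma$ be large and $m=|\Sigma|$. There are a module $P=\Lambda^m$ containing $U_S$ and an exact sequence
$$0\to E\to P\xrightarrow{\ \rho\ }W_\Sigma\to A\to0$$
with the following properties.

(i) $\rho^{-1}(Y_\Sigma)=U_S$, the restriction of $\rho$ to $U_S$ is $\epsilon\operatorname{div}$, and $Y_\Sigma\to A$ is the class map.

(ii) View $\rho$ as an $m\times m$ matrix over $Q$, and put $c=\operatorname{adj}(\rho)z^0$. Then $c\in\Lambda^\times\epsilon_\Sigma\,\eta$.

(iii) $\{\psi(c):\psi\in E^*\}=\mathfrak d(\rho P)$.

*Proof.* Map $P'=\Lambda^\Sigma$ to $X_S$ by sending the $v$-th basis vector to $w_v-w_\infty$. This map is onto because $\Sigma$ is admissible. Its kernel is
$$\Omega=\Big\{(x_v)\in\bigoplus J_{D_v}:\ \sum x_v=0\Big\}.$$
Represent $\tau\in\operatorname{Ext}^2(X_S,U_S)=\operatorname{Ext}^1(\Omega,U_S)$ by $0\to U_S\to P\xrightarrow{\partial}\Omega\to0$. By (H) and (T1), $P$ is a cohomologically trivial lattice, hence projective. Dirichlet's theorem gives $\mathbb Q_pP\cong Q^m$, so $P\cong\Lambda^m$.

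With $\mathbf a=\operatorname{diag}(a_v)$, we also have an exact sequence
$$0\to Y_\Sigma\to W_\Sigma\xrightarrow{\ \mathbf a\ }\Lambda^\Sigma\to X_S\to0.\tag{4}$$
It maps to the direct sum of the sequences (3). So its class is the pullback of their classes along the projection $X_S\to Y_\Sigma$.

Let $\theta_v:D_v/I_v\to\mathbb Q/\mathbb Z$ send $\varphi_v$ to $1/f_v$, and view $\theta_v$ in $H^2(D_v,\mathbb Z)$. Via $z\mapsto y$ in (2), the sequence (3) maps to
$$0\to Y_v\to\mathbb Z_p[G/I_v]\xrightarrow{1-\varphi_v^{-1}}\mathbb Z_p[G/I_v]\to Y_v\to0,$$
with the identity at both ends. The latter is induced from the periodicity sequence of the cyclic group $D_v/I_v$. So the class of (3) is induced from $\theta_v$, up to a universal sign.

The valuation $\operatorname{ord}_{w_v}$ also sends the local fundamental class to $\theta_v$. Indeed, after inflation the fundamental class is the unramified class of invariant $1/|D_v|$, we have $\operatorname{ord}_{w_v}=|I_v|\operatorname{ord}_v$, and inflation is injective on $H^2(-,\mathbb Z)$.

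By (T2), the class of (4) is therefore $\epsilon\operatorname{div}_*\tau$ for a universal sign $\epsilon$. Thus $W_\Sigma$, as an extension of $\Omega$, is the pushout of $P$ along $\epsilon\operatorname{div}$. This gives $\rho$ with $\partial=\mathbf a\rho$. The snake lemma gives the exact sequence and (i).

For (ii), fix $\chi\ne1$ and pass to $\chi$-components over $\mathbb C_p$. The image of $\rho$ is the hyperplane $\sum a_vz_v=0$. Hence $\det\rho=0$, the vector $c$ lies in $\ker\rho=E$, and $c$ does not depend on $z^0$.

Let $Z=\{v\in\Sigma:a_v=0\}$, so that $\dim U_S=|Z|+1$. We may assume $z_v^0=0$ for $v\in Z$. Let $\mathbf b$ be the diagonal matrix with entries $\epsilon\log\mathrm Nv$ for $v\in Z$ and $0$ otherwise.

For $x\in U_S$, it follows from (i) and (3) that the image of $\mathbf b\rho(x)$ in $X_S$ agrees with $\lambda(x)$ at the finite places. The image of $-\mathbf az^0$ in $X_S$ is $w_\infty$. So there is a linear form $\psi$ on $P$ such that
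$$\beta=\mathbf b\rho-\mathbf az^0\psi$$
induces $\lambda:U_S\to X_S$. On $E=\ker\rho$ we must have $\psi=\ell$.

Write $\partial+t\beta$ in block form with respect to the splittings in (eTNC). This shows that the determinant in (eTNC) is the coefficient of $t^{|Z|+1}$ in $\det(\partial+t\beta)$. Since $\mathbf bz^0=0$, we have
$$\partial+t\beta=(\mathbf a+t\mathbf b)(\rho-tz^0\psi),\qquad \det(\rho-tz^0\psi)=-t\psi(c).$$
The coefficient is therefore
$$-\epsilon^{|Z|}\,\ell(c)\prod_{v\notin Z}a_v\prod_{v\in Z}\log\mathrm Nv .$$
On the other hand,
$$L_S^*(0,\chi^{-1})=L'(0,\chi^{-1})\prod_{v\notin Z}a_v\prod_{v\in Z}\log\mathrm Nv .$$
As $\chi(\epsilon_\Sigma)=\epsilon^{|Z|}$, (eTNC) gives (ii).

Finally, $E$ is saturated in $P$, so the left side of (iii) is generated by the coordinates of $c$. By Cramer's rule these are, up to sign, the determinants formed from $z^0$ and $m-1$ columns of $\rho$. This proves (iii). ∎

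## 4. Proof of Theorem 1

By Chebotarev's theorem, there is a set $V$ of $d$ primes of $K$, split completely in $L$, such that the primes above $V$ generate $\mathrm{Cl}(L)$. Let $U=\mathcal O^\times_{L,V\cup\{\infty\}}\otimes\mathbb Z_p$. The divisor map gives an exact sequence
$$0\to E\to U\xrightarrow{(o_1,\dots,o_d)}\Lambda^d\to A\to0.\tag{5}$$
Choose $y_1,\dots,y_d\in\mathbb Q_pU$ mapping to the standard basis of $\Lambda^d$. For $x\in\mathbb Q_pE$ and $\psi_0,\dots,\psi_d\in U^*$, put $y_0=x$ and
$$\langle x;\psi_0,\dots,\psi_d\rangle=\det\big(\psi_i(y_j)\big)_{0\le i,j\le d}\in\bar eQ .$$
Let $\mathfrak i(x)$ be the $\Lambda$-span of these elements. Then $\mathfrak i(qx)=q\,\mathfrak i(x)$ for $q\in Q$. The condition $\mathfrak i(x)\subseteq\Lambda$ says that $x\wedge y_1\wedge\dots\wedge y_d$ lies in Rubin's lattice [R2].

**Proposition 7.** We have $\mathfrak i(\eta)=\mathfrak w$. Hence $\mathcal R=\{x\in\mathbb Q_pE:\mathfrak i(x)\subseteq\Lambda\}$. Moreover $\epsilon_\Sigma\mathfrak w=\mathfrak w$ for every $\Sigma$.

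*Proof.* Take an admissible $\Sigma$ disjoint from $V$. Apply Proposition 6 to $\Sigma\cup V$, with $z^0$ supported on $\Sigma$. Since $a_v=0$ for $v\in V$, we have $W_{\Sigma\cup V}=W_\Sigma\oplus\Lambda^d$. Write $\rho=(\rho',\rho'')$ accordingly.

The summand $\Lambda^d=Y_V$ maps onto $A$, so $\rho':P\to W_\Sigma$ is onto. By Proposition 6(i), $\ker\rho'=U$, and $\rho''=\epsilon(o_1,\dots,o_d)$ on $U$.

For linear forms $\psi_0,\dots,\psi_d$ on $\mathbb Q_pP$, let $\Delta(\psi_0,\dots,\psi_d)$ be the determinant of
$$\bar eQ\oplus\bar e\mathbb Q_pP\to(\bar eQ)^\Sigma\oplus(\bar eQ)^{d+1},\qquad(t,y)\mapsto\big(tz^0+\rho'y,\ \psi_0y,\dots,\psi_dy\big).$$
The first component of this map is onto. Its kernel is $\bar e\mathbb Q_pU$, which is free of rank $d+1$. So $\Delta$ is an alternating form of top degree in the restrictions of the $\psi_i$ to this kernel.

Expanding the bordered determinant gives $\Delta(\psi,\rho'')=\pm\psi(c)$. Also $\langle c;\psi,o_1,\dots,o_d\rangle=\psi(c)$. Two alternating forms of top degree that agree on a basis are equal, so
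$$\Delta(\psi_0,\dots,\psi_d)=\pm\langle c;\psi_0,\dots,\psi_d\rangle .$$

As $U$ is saturated in $P$, the coordinate functionals of $P$ generate $U^*$. On $d+1$ distinct coordinate functionals, $\Delta$ is, up to sign, the determinant formed from $z^0$ and the remaining $|\Sigma|-1$ columns of $\rho'$. The columns of $\rho'$ generate $W_\Sigma$. Hence $\mathfrak i(c)=\mathfrak w$. Since $\epsilon_V=\pm1$, Proposition 6(ii) gives
$$\mathfrak i(\eta)=\epsilon_\Sigma\mathfrak w.\tag{6}$$

If $\epsilon=1$ we are done. Suppose $\epsilon=-1$, and let $g\in G$. Apply (6) also to $\Sigma\cup\{v\}$, where $v\notin\Sigma\cup V$ has Frobenius $g$. This gives $(1-2e_{\langle g\rangle})\mathfrak w=\mathfrak w$. As $p$ is odd, $\mathfrak w$ is stable under every $e_{\langle g\rangle}$. It is then stable under every $e_H$, since $e_H$ is a product of such idempotents. So every involution $\epsilon_\Sigma$ preserves $\mathfrak w$, and (6) finishes the proof. ∎

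*Proof of Theorem 1.* (a) Let $x\in\mathcal R$. For all $\psi\in U^*$ we have $\psi(x)=\langle x;\psi,o_1,\dots,o_d\rangle\in\Lambda$. Thus $x\in U\cap\mathbb Q_pE=E$.

Let $J$ be the augmentation ideal of $\mathbb Z[G]$. Relative to $J$, the lattice $\ell(\mathcal O_L^\times)$ has covolume $R_L$, the regulator. By the analytic class number formula, $\ell(J\eta)$ has covolume
$$\Big|\prod_{\chi\neq1}L'(0,\chi)\Big|=\frac{h_LR_L|\mu_K|}{h_K|\mu_L|}.$$
So $(E:J_G\eta)$ is the $p$-part of $h_L/h_K$, which is the index formula.

(b) By Lemma 5(i), $qN_Ha_\Sigma\mathfrak w\subseteq N_H\Lambda$. This gives the first assertion. If $|\Sigma|\ge2$, then $X_{F,\Sigma}$ maps onto the trivial module $\mathbb Z_p$. Its Fitting ideal then lies in the augmentation ideal, so $q=1$ is allowed. The choice $q=g-1$ is always allowed.

(c) Let $x\in\mathcal R$, and extend $\psi\in E^*$ to $U$. Fix $i$ and put
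$$y=\psi(x)y_i-\psi(y_i)x .$$
For every $\psi'\in U^*$,
$$\psi'(y)=\langle x;\psi,o_1,\dots,o_{i-1},\psi',o_{i+1},\dots,o_d\rangle\in\Lambda .$$
So $y\in U$. Its image in $\Lambda^d$ is $\psi(x)$ times the $i$-th basis vector. By (5), $\psi(x)$ annihilates $A$.

If $\kappa\in\operatorname{Ann}(E/\mathcal R)$ and $\omega\in\mathfrak w$, then $q\eta\mapsto\kappa\omega q$ belongs to $E^*$. It maps $\mathcal R$ onto $\kappa\omega\mathfrak w^*$, which gives the second assertion.

(d) By (5), $\operatorname{Fit}(A)$ is generated by the elements $\kappa=\det(o_i(u_j))$ with $u_1,\dots,u_d\in U$. Let $x=u_0\in E$. The differences $u_j-\sum_io_i(u_j)y_i$ lie in the cyclic $Q$-module $\mathbb Q_pE$. Hence
$$\langle\kappa x;\psi_0,\dots,\psi_d\rangle=\det\big(\psi_i(u_j)\big)_{0\le i,j\le d}\in\Lambda .$$
So $\kappa x\in\mathcal R$ by Proposition 7. ∎

## 5. Proof of Theorem 2

We have $a_\Sigma Q=eQ$, so $\eta_\Sigma=a_\Sigma\eta$ is an $eQ$-basis of $e\mathbb Q_pE$. Evaluation at $\eta_\Sigma$ identifies $(E^e)^*$ and $(\mathcal R^e)^*$ with full lattices in $eQ$. We compute both.

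By definition, $\mathcal R^e=\{q\eta_\Sigma:q\in eQ,\ qa_\Sigma\mathfrak w\subseteq\Lambda\}$. So Lemma 5(ii) gives
$$(\mathcal R^e)^*=a_\Sigma\mathfrak w=e\operatorname{Fit}(X_\Sigma).\tag{7}$$

Enlarge $\Sigma$ to a large set $\Sigma'$ by adding unramified primes in pairs with equal Frobenius. Then $e\,\epsilon_{\Sigma'}=e$. Proposition 6(ii) for $\Sigma'$ therefore gives $a_\Sigma c\in\Lambda^\times\eta_\Sigma$. Now use Proposition 6(iii), and Lemma 5(ii) with $M=\rho P$. Since $E^e$ is saturated in $E$, we get
$$(E^e)^*=e\operatorname{Fit}(\nabla),\qquad 0\to A_\Sigma\to\nabla\to X_\Sigma\to0.\tag{8}$$
(This is a form of the Fitting ideal formula of [BKS].)

We claim that $X_\Sigma$ has a square presentation. Write $G=G_p\times G'$, with $G_p=\langle\sigma\rangle$ the Sylow $p$-subgroup, and decompose $\Lambda$ by the characters of $G'$.

On the factor of a nontrivial character, $X_\Sigma$ equals $\bigoplus Y_v$, and each $Y_v$ is the quotient of the ring by a principal ideal.

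On the factor $\mathbb Z_p[G_p]$, number the primes of $\Sigma$ so that $n_j=[G_p:G_p\cap D_{v_j}]$ is least for $j=1$. The generators $(1-\sigma)w_{v_1}$ and $w_{v_j}-w_{v_1}$ identify this component of $X_\Sigma$ with
$$\mathbb Z_p[G_p]/(1+\sigma+\dots+\sigma^{n_1-1})\ \oplus\ \bigoplus_{j\ge2}\mathbb Z_p[G_p]/(1-\sigma^{n_j}).\tag{9}$$
This proves the claim.

Let $\xi$ be the determinant of a square presentation, so that $\operatorname{Fit}(X_\Sigma)=\xi\Lambda$. Combining this presentation with one of $A_\Sigma$ gives a block triangular presentation of $\nabla$. Every nonzero maximal minor uses the whole square block. Hence $\operatorname{Fit}(\nabla)=\xi\operatorname{Fit}(A_\Sigma)$.

By (7), $e\xi$ is invertible in $eQ$. So (7) and (8) give
$$(\mathcal R^e)^*/(E^e)^*\cong e\Lambda/e\operatorname{Fit}(A_\Sigma).$$
Taking annihilators proves the equality in the theorem.

Finally, $\Lambda\cap eQ$ annihilates $Y_\Sigma$, and hence the kernel of $A\to A_\Sigma$. Its product with $\operatorname{Fit}(A_\Sigma)$ therefore annihilates $A$. Its product with $\operatorname{Ann}_\Lambda(e)$ is zero. ∎

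## 6. Proof of Theorem 3

**(a)** Here $e=1-e_{\langle\sigma^n\rangle}$. Thus
$$E^e=E^{N=0},\qquad\operatorname{Ann}_\Lambda(e)=N\Lambda,\qquad\Lambda\cap eQ=\delta_s\Lambda .$$
By (9), we may take $\xi$ with $(1-\sigma)\xi=\delta_1\cdots\delta_s$. By (7),
$$\mathcal R^e=\Lambda\,\delta_s(e\xi)^{-1}\eta_\Sigma=\Lambda\alpha .$$
Since $E^e/\mathcal R^e$ embeds in $E/\mathcal R$, part (a) follows from Theorem 2.

**(b)** Since $p\nmid h_K$, the inertia groups generate $G$. So we may take $v_1$ to be totally ramified. For $K\subsetneq F\subseteq L$, write $\eta(F)$, $\mathfrak w(F)$, $\mathcal R(F)$ and $\alpha(F)$ for the objects attached to $F/K$.

Let $C=\langle\gamma\rangle$ be the subgroup of $G$ of order $p$. We claim that, for any $s\ge1$,
$$\mathcal R^C=\mathcal R(L^C),\qquad(1-e_C)\mathcal R=(1-e_C)\Lambda\alpha,\tag{10}$$
where $\mathcal R(K)=0$.

We have $a_{v_1}=\bar e$ and $a_{v_1}W_{v_1}=J_G$. So $W_\Sigma$ projects onto $\bigoplus_{j\ge2}W_{v_j}$. Taking $z^0=(\bar e,0,\dots,0)$ gives
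$$\mathfrak w=\bar e\prod_{j\ge2}W_{v_j}.$$
The same formula holds for $L^C$, with the same set $\Sigma$. By §2, $\mathfrak w$ therefore projects onto $\mathfrak w(L^C)$. Since $N_C\eta=\eta(L^C)$ and $\Lambda^C=N_C\Lambda$, the first equality in (10) follows.

If $s=1$, then $\mathcal R=J_G\eta=\Lambda\alpha$, and the second equality is clear. Let $s\ge2$ and put $y=\delta_2\cdots\delta_{s-1}$. As $C\subseteq I_{v_j}$, we have $(1-e_C)a_{v_j}=1-e_C$ for all $j$. Hence
$$(1-e_C)\alpha=y^{-1}(1-e_C)\eta .$$
Also $1-\gamma\in W_{v_s}$ and $\delta_j\in a_{v_j}W_{v_j}$, so $(1-\gamma)y\in\mathfrak w$. For $q\in\mathfrak w^*$ it follows that
$$q(1-\gamma)y\in\Lambda\cap(1-e_C)Q=(1-\gamma)\Lambda .$$
Thus $(1-e_C)q\eta\in(1-e_C)\Lambda\alpha$. Since $\alpha\in\mathcal R$, this proves (10).

By induction on $k$, (10) gives
$$\mathcal R=\sum_{K\subsetneq F\subseteq L}\Lambda\,\alpha(F).$$

We now recall the generators of $\overline C$ from [CK, §5]. There is one for each such $F$. Let $\Sigma_F$ be the set of primes ramified in $F$. By Kronecker's limit formula, $\bar e$ times the elliptic number attached to $F$ in [CK] is $12|\mu_K|f\,\eta_{F,\Sigma_F}$, up to sign and conjugation. Here $f$ is the least positive integer divisible by all primes of $\Sigma$.

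- If $|\Sigma_F|=1$, the generator is $1-\sigma$ times this number.
- Otherwise, it is the root of this number that is killed by the norm $N$ for $F$, with exponent a unit multiple of the element $y$ for $F$.

Under (CK), $p\nmid|\mu_K|f$. So in both cases the generator is a unit multiple of $12\,\alpha(F)$. Hence $\overline C=12\,\mathcal R$. In particular $\operatorname{Ann}(E/\overline C)\subseteq\operatorname{Ann}(E/\mathcal R)$, and (a) applies.

**(c)** The set $\Sigma=\{v_1,v_2\}$ is admissible. Use the notation of the proof of Proposition 7. Since $p\nmid h_K$, we have $\rho''(U^G)=N_G\Lambda^d$. As $U^G\subseteq N_GP$, the map $\rho''$ is onto modulo $J_G$. By Nakayama's lemma it is onto.

So $P=P_0\oplus P_1$, where $P_0=\ker\rho''$ is free of rank two and $\rho''$ maps $P_1$ isomorphically onto $\Lambda^d$. Put $M=\rho'(P_0)$. Then $W_\Sigma/M\cong A$, and expanding block determinants gives $\mathfrak d(\rho P)=\mathfrak d(M)$.

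By Propositions 6 and 7, evaluation at $c$ identifies $\mathcal R^*/E^*$ with $\mathfrak d(W_\Sigma)/\mathfrak d(M)$. The map $z\mapsto\det(z^0,z)$ on $W_\Sigma$ has kernel $W_\Sigma^G$. This equals $Y_\Sigma^G$ by (3), because $J_{D_v}^G=0$. So $\mathcal R^*/E^*$ is the quotient of $A$ by the image of $Y_\Sigma^G$.

Since $H^2(G,E)\cong\hat H^0(G,E)=0$, every class in $A^G$ comes from a $G$-invariant ideal. Ideals of $K$ have trivial class in $A$. Hence the image of $Y_\Sigma^G$ is $A^G$, and
$$\mathcal R^*/E^*\cong A/A^G\cong(1-\sigma)A .$$
Taking annihilators proves (c). ∎

## 7. Proof of Theorem 4

All primes below are chosen prime to $p$ and unramified over $\mathbb Q$. Since $p\nmid h_K|\mu_K|$, the $p$-part of the ray class group modulo a prime $v$ is the $p$-part of $(\mathcal O_K/v)^\times$. So if $\mathrm Nv\equiv1\pmod{p^i}$, there is a unique cyclic extension of $K$ of degree $p^i$ ramified only at $v$. It is totally ramified at $v$.

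**Construction.** Choose $v_1$ with $\mathrm Nv_1\equiv1\pmod{p^k}$, and let $F_1$ be the corresponding extension of degree $p^k$. Identify $\mathrm{Gal}(F_1/K)$ with $\mathbb Z/p^k$. Choose $v_2$ split in $K(\mu_p)$, with Frobenius $p^b$ in $F_1$.

Let $\pi_j$ generate $v_j^{h_K}$. The field $K(\mu_p,\pi_1^{1/p},\pi_2^{1/p})$ has Galois group $\mathbb F_p^2\rtimes\mathbb F_p^\times$ over $K$. This group has no quotient of order $p$, so the field is linearly disjoint from $F_1$. By Chebotarev's theorem there are infinitely many $v_3$ such that:

- $v_3$ splits in $K(\mu_p)$ and has Frobenius $p^b$ in $F_1$;
- $\pi_2$ is a $p$-th power modulo $v_3$, and $\pi_1$ is not.

Let $F_2$ and $F_3$ be the extensions of degree $p$ attached to $v_2$ and $v_3$. Then $v_2$ splits in $F_3$, and $v_1$ is inert in $F_3$.

The Galois group of $F=F_1F_2F_3$ over $K$ is $\mathbb Z/p^k\times\mathbb Z/p\times\mathbb Z/p$, and its three factors are the inertia groups. Let $L$ be the fixed field of
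$$B=\{x:\ x_1+p^{k-1}(x_2+x_3)=0\}\cong(\mathbb Z/p)^2 .$$
Then $L$ satisfies (CK). Its ramification indices are $p^k,p,p$, and $n_1=1$, $n_2=n_3=n=p^b$. So $r=k-1$.

**An upper bound for $A$.** The group $B$ meets each inertia group trivially, so $F/L$ is unramified. The Galois group of any abelian $p$-extension of $K$ that is unramified over $L$ is generated by three inertia groups, of orders $p^k,p,p$. So $F$ is the largest such extension, and the Artin map gives $A/(1-\sigma)A\cong B$.

The class of $w_{v_j}$ generates the intersection of $B$ with the decomposition group of $v_j$ in $F/K$. For $j=2$ this intersection is the line $x_3=0$. For $j=1$ it contains an element with $x_3\ne0$. By Nakayama's lemma, the classes of $w_{v_1}$ and $w_{v_2}$ generate $A$.

Let $C\le G$ have order $p$. The field $L^C$ is ramified only at $v_1$, and totally so. The same genus argument shows that its $p$-class group is trivial. Each $w_{v_j}^{\,p}$ comes from an ideal of $L^C$, so both generators are killed by $p$. We obtain a surjection
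$$\mathbb F_p\oplus\mathbb F_p[G/\langle\sigma^n\rangle]\twoheadrightarrow A,\tag{11}$$
and so $|A|\le p^{n+1}$.

**The index.** By (10), $\mathcal R^C=\mathcal R(L^C)=N_CJ_G\eta=(J_G\eta)^C$.

Identify $(1-e_C)\Lambda\eta$ with $\mathbb Z_p[\zeta]$, where $\sigma$ acts as a root of unity $\zeta$ of order $p^k$. By (10), $(1-e_C)\mathcal R$ is the fractional ideal generated by $(1-\zeta^n)^{-1}$. The lattice $(1-e_C)J_G\eta$ is generated by $1-\zeta$. Therefore $(\mathcal R:J_G\eta)=p^{n+1}$.

Theorem 1(a) now gives $|A|=p^{n+1}[E:\mathcal R]$. Hence $E=\mathcal R$, and (11) is an isomorphism. ∎
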